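# One identity solves the binary online bookmaking game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatt, Ordentlich and Sabag proved that the optimal loss in the $T$-round binary online bookmaking game is $T+\sqrt T$, and gave strategies that attain it. We give a short, self-contained proof of their full theorem. Give the house an initial capital of $\sqrt T$, and multiply its wealth under the two outcomes. The product starts at $T$. A single identity shows that in every round the gambler can make it fall by at least $1$, and the house can make it fall by at most $1$. As a supplement, we give a short proof of Tal and Sabag's formulas for any number of outcomes.

## 1. The game and the theorem

In each round $t=1,\dots,T$, the house announces odds $r_t\in[0,1]$ as a function of the earlier bets. The gambler then bets $q_t\in[0,1]$ on outcome 1 and $1-q_t$ on outcome 0. The total payouts under outcomes 0 and 1 are

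$$
A=\sum_{t=1}^T\alpha_t,\qquad B=\sum_{t=1}^T\beta_t,\qquad\text{where}\quad \alpha_t=\frac{1-q_t}{1-r_t},\quad \beta_t=\frac{q_t}{r_t}.
$$

The house's *loss* is $\max(A,B)$. The *optimal loss* $L_T^*$ is the minimum over house strategies of the worst-case loss. Bets are *decisive* if every $q_t\in\{0,1\}$. Announcing $r_t\in\{0,1\}$ lets the gambler make the loss infinite, so we assume $0<r_t<1$.

The theorem refers to two strategies from [1]. Put

$$
L=T+\sqrt T,\qquad f_d(z)=d\,\frac{z-(d-1)}{z-d}=d+\frac{d}{z-d}.
$$

**Algorithm 1** (for decisive bets). Start with $a=b=L$ and $r_1=1/2$. After round $t<T$, put $d=T-t$. If $q_t=0$, replace $a$ by $f_d(b)$. If $q_t=1$, replace $b$ by $f_d(a)$. Then announce $r_{t+1}=1/(b-f_{d-1}(a))$.

**The averaged strategy** (for arbitrary bets). Let $X_1,X_2,\dots$ be independent, with $X_i\sim\mathrm{Ber}(q_i)$. Let $R_t$ be the odds that Algorithm 1 announces after the bets $X_1,\dots,X_{t-1}$. Announce $\bar r_t=\mathbb E R_t$.

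**Theorem 1** ([1, Theorem 1]). *For every $T\ge1$:*

*(a) $L_T^*=T+\sqrt T$.*

*(b) Algorithm 1 uses $O(1)$ arithmetic operations per round and has loss exactly $L_T^*$ on every sequence in $\{0,1\}^T$.*

*(c) The averaged strategy has loss at most $L_T^*$ on every sequence in $[0,1]^T$.*

## 2. Previous proofs and what is new

I know of two earlier proofs. The comparisons and numbering below refer to the arXiv versions.

**Bhatt, Ordentlich and Sabag [1]** first reduce to decisive gamblers (their Theorem 2). They use a perturbation argument on the game tree to show that an optimal strategy equalizes the losses at all leaves (Claims 1 and 2). They then classify all "bi-balanced" trees by induction on depth (Claim 3 and Theorem 3), and extract the algorithm from this classification (Theorem 4).

**Tal and Sabag [2]** solve the game for any number of outcomes and recover the binary value as a special case. They use the reduction of [1], an equilibrium theorem saying that optimal play equalizes losses, and an explicit description of the Pareto frontier of future payouts. Their algorithm agrees with Algorithm 1 on decisive bets. After each split bet it recomputes a polynomial root, which makes it optimal from every position reached.

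Both proofs first establish the structure of optimal play and then solve for it.

**What is new** is a proof that needs neither of these stages. It rests on identity (2) below, which holds for all positions, odds and bets, optimal or not.

| Task | In [1] | Here |
|---|---|---|
| Lower bound | Tree perturbation and classification | Choose the sign of one term in (2) |
| Upper bound for decisive bets | Recursive construction of trees | Make that term zero |
| Upper bound for split bets | Averaging over decisive histories | Observe that $\alpha_t\beta_t\ge0$ |

The proof also shows that one rational rule guarantees loss at most $L$ against all bets, without averaging or recomputing roots. It gives an exact formula, (5), for the effect of split bets under that rule.

**Credit.** The hyperbola $xy=d$ that appears below is the curve $a=f_d(b)$ of [1] in shifted coordinates. Along decisive play, rule (3) is the two-outcome case of the odds formula in [2, Theorem C]. Step 4 is the Jensen argument of [1]. It is reproduced in full and is used only for part (c). Potential arguments are standard in online learning [3]. Choosing a forecast $r$ to cancel the coefficient of $q-r$ is the idea of defensive forecasting [4]. No result from these works is assumed.

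## 3. Proof of Theorem 1

Give the house an initial capital of $\sqrt T$. Let $x_t$ and $y_t$ be its wealth after round $t$ if the outcome is 0 or 1, respectively:

$$
x_0=y_0=\sqrt T,\qquad x_t=x_{t-1}+1-\alpha_t,\qquad y_t=y_{t-1}+1-\beta_t.
$$

Then $x_T=L-A$ and $y_T=L-B$, so

$$
\text{loss}=L-\min(x_T,y_T). \tag{1}
$$

Consider one round and drop the index $t$. Write $x,y$ for the wealths before the round and $x',y'$ for those after it. Expanding $(x+1-\alpha)(y+1-\beta)$ gives

$$
x'y'=xy-1+\alpha\beta+(y+1)(1-\alpha)+(x+1)(1-\beta).
$$

Since $1-\alpha=\frac{q-r}{1-r}$ and $1-\beta=-\frac{q-r}{r}$, this says

$$
\boxed{\;x'y'=xy-1+\alpha\beta+(q-r)\left(\frac{y+1}{1-r}-\frac{x+1}{r}\right).\;} \tag{2}
$$

**Step 1: the gambler can force loss at least $L$.** Both $q=0$ and $q=1$ give $\alpha\beta=0$, and they give opposite signs to $q-r$. So whatever $r$ is, one of these two bets gives $x'y'\le xy-1$. Since $x_0y_0=T$, betting this way in every round gives $x_Ty_T\le0$. Hence $\min(x_T,y_T)\le0$, and the loss is at least $L$ by (1).

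**Step 2: the house can ensure loss at most $L$.** The house makes the last term of (2) vanish by announcing

$$
r=\frac{x+1}{x+y+2}. \tag{3}
$$

Then, for every $q\in[0,1]$,

$$
x'y'=xy-1+\alpha\beta\ \ge\ xy-1. \tag{4}
$$

We claim that $x_t,y_t\ge0$ and $x_ty_t\ge T-t$ for $0\le t\le T$. This holds for $t=0$. Suppose it holds just before round $t\le T$. Then $x,y>0$, so $0<r<1$, and (4) gives $x'y'\ge T-t\ge0$. One of the two wealths does not decrease: $x$ if $q\ge r$, and $y$ if $q\le r$. That one stays positive, so the other is nonnegative. This proves the claim.

By (1), the loss is at most $L$. **This proves (a).**

For decisive bets, (4) is an equality, so $x_ty_t=T-t$ for all $t$. In particular $\min(x_T,y_T)=0$, and the loss is exactly $L$.

**Step 3: on decisive bets, Algorithm 1 is rule (3).** Let $x_t,y_t$ be the wealths under rule (3). We show by induction that after round $t<T$, with $d=T-t$, the algorithm holds

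$$
(a,b)=(d+x_t,\ d+y_t).
$$

This is true for $t=0$, and both strategies announce $r_1=1/2$.

Let $t\ge1$, and recall that $x_ty_t=d>0$. If $q_t=0$, then $y_t=y_{t-1}+1$. So the unchanged value of $b$ is $d+1+y_{t-1}=d+y_t$, and the new value of $a$ is $f_d(b)=d+d/y_t=d+x_t$. The case $q_t=1$ is symmetric. The algorithm's next odds therefore satisfy

$$
\frac1{r_{t+1}}=b-f_{d-1}(a)=y_t+1-\frac{x_ty_t-1}{x_t+1}=\frac{x_t+y_t+2}{x_t+1},
$$

which is (3). The operation count is evident from the definition of the algorithm. **This proves (b).**

**Step 4: the averaged strategy.** The variable $X_t$ has mean $q_t$ and is independent of $R_t\in(0,1)$. By Jensen's inequality and (b),

$$
\sum_{t=1}^T\frac{q_t}{\bar r_t}\ \le\ \sum_{t=1}^T\mathbb E[X_t]\;\mathbb E\!\left[\frac1{R_t}\right]\ =\ \mathbb E\sum_{t=1}^T\frac{X_t}{R_t}\ \le\ L.
$$

The same argument with $1-X_t$ and $1-R_t$ bounds the other payout. **This proves (c).** ∎

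### Two remarks

**Split bets.** Summing (4) over all rounds shows that, under rule (3),

$$
(L-A)(L-B)=\sum_{t=1}^T\frac{q_t(1-q_t)}{r_t(1-r_t)}. \tag{5}
$$

Both factors on the left are nonnegative. So the loss equals $L$ if and only if every bet is decisive.

**Why the product?** Fix any house strategy, and let the gambler draw $q_t\sim\mathrm{Ber}(r_t)$. Given the past, $\alpha_t$ and $\beta_t$ each have mean 1, while $\alpha_t\beta_t=0$. Thus $\mathbb EA=\mathbb EB=T$ and $\mathbb E[AB]=T(T-1)$, so

$$
\mathbb E[(z-A)(z-B)]=(z-T)^2-T.
$$

The house has no influence on this polynomial, and its larger root is $T+\sqrt T$.

## 4. Supplement: any number of outcomes

The proof of Theorem 1 is complete. This section shows that the product of the remaining budgets also gives a short proof of the general formulas in [2].

With $K\ge2$ outcomes, the odds $r$ and the bet $q$ are probability vectors, and a round adds $q_k/r_k$ to the payout on outcome $k$. Subscripts on $r$ and $q$ now denote outcomes. Let $e_k$ be the standard basis vectors and $\mathbf 1=\sum_k e_k$. Define

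$$
D_n(v)=(1-\partial_1-\dots-\partial_K)^n\,(v_1v_2\cdots v_K).
$$

These are the polynomials $\mathcal D_{n,K}$ of [2]. The operator form resembles the mixed characteristic polynomials of [5], but none of that theory is needed.

**Theorem 2** (the formulas of [2, Theorems A and C]). *Suppose the house already owes $s_k$ on outcome $k$, and $n\ge1$ rounds remain. The optimal loss is the largest real root $\ell$ of $z\mapsto D_n(z\mathbf 1-s)$. With $v=\ell\mathbf 1-s$, the unique optimal next odds are $r_k=\partial_kD_{n-1}(v)/D_{n-1}(v)$.*

*Proof.* Let $F_n\subseteq[0,\infty)^K$ be the set of budgets $v$ for which some strategy keeps the payout on each outcome $k$ at most $v_k$, against all $n$-round decisive sequences. The argument of Step 4, with $X_t$ a random basis vector whose mean is the $t$-th bet, shows that allowing split bets does not change $F_n$.

The set $F_n$ is nonempty and is preserved by increasing coordinates. So $v$ is an interior point exactly when $v-\varepsilon\mathbf 1\in F_n$ for some $\varepsilon>0$. The set is convex, because we can average two strategies and $1/r_k$ is convex. It is closed by compactness: a strategy for decisive bets is a finite list of probability vectors, and meeting the budget $v$ forces each of them to satisfy $r_k\ge1/v_k$.

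Considering the first round gives

$$
v\in F_n\iff \text{some positive probability vector } r \text{ has } v-e_k/r_k\in F_{n-1}\text{ for all }k. \tag{6}
$$

Since $D_{n-1}$ is affine in each variable,

$$
D_{n-1}(v-e_k/r_k)=D_{n-1}(v)-\frac{\partial_kD_{n-1}(v)}{r_k},
\qquad\text{so}\qquad
D_n(v)=\sum_k r_k\,D_{n-1}(v-e_k/r_k). \tag{7}
$$

We claim that *$D_n$ is positive in the interior of $F_n$ and zero on its boundary.* For $n=0$ this is clear, since $F_0=[0,\infty)^K$. Assume it for $n-1$.

If $v$ is interior, apply (6) to $v-\varepsilon\mathbf 1$. For the resulting $r$, all the points $v-e_k/r_k$ are interior to $F_{n-1}$. So $D_n(v)>0$ by (7).

If $v$ is on the boundary, take any $r$ as in (6). By (7), it suffices to show that every $v-e_k/r_k$ is on the boundary of $F_{n-1}$. Suppose one is interior. Slightly decreasing that entry of $r$ gives a positive vector $\rho$, with sum $\theta<1$, such that $w_k=v-e_k/\rho_k\in F_{n-1}$ for all $k$. By convexity, for each $k$ the set $F_{n-1}$ contains

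$$
\theta w_k+(1-\theta)\sum_j\frac{\rho_j}{\theta}\,w_j
=\left(v-\frac{1-\theta}{\theta}\mathbf 1\right)-\frac{e_k}{\rho_k/\theta}.
$$

Now (6), with the probability vector $\rho/\theta$, gives $v-\frac{1-\theta}{\theta}\mathbf 1\in F_n$. So $v$ is interior, a contradiction. This proves the claim.

The optimal loss is the least $\ell$ for which $v=\ell\mathbf 1-s\in F_n$. This $v$ is on the boundary, and $z\mathbf 1-s$ is interior for all $z>\ell$. By the claim, $\ell$ is the largest real root.

Finally, optimal odds $r$ satisfy (6), and we showed that then $D_{n-1}(v-e_k/r_k)=0$ for all $k$. By (7), $r_kD_{n-1}(v)=\partial_kD_{n-1}(v)$. Convexity gives $v-\mathbf 1=\sum_kr_k(v-e_k/r_k)\in F_{n-1}$, so $D_{n-1}(v)>0$ and we may divide by it. ∎
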